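\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}

\title{Stable isoperimetric ratios and the Hodge Laplacian\\
of hyperbolic 3-manifolds with short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be the first coexact 1-form eigenvalue of a closed oriented hyperbolic 3-manifold of volume $V$, and let $\rho$ be the infimal ratio of length to stable commutator length. If the injectivity radius is at least $\e$ and $L=\log(1/\e)$, we show that $\sqrt\lambda/\rho$ lies between universal multiples of $1/\sqrt{VL}$ and $\sqrt{V/(\e L)}$. Both bounds are sharp in $V$ and $\e$ simultaneously. We then remove the hypothesis on the injectivity radius: one always has $\sqrt\lambda\ge c\rho/(V\sqrt{\log(2+1/\rho)})$ and $\sqrt\lambda\ge e^{-CV}\rho$. Examples show that neither the logarithm nor the exponential can be avoided.
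\end{abstract}

\section{Introduction}

The first eigenvalue of the Hodge Laplacian on coexact 1-forms of a hyperbolic 3-manifold enters the study of torsion growth in homology \cite{BSV} and of the Seiberg--Witten equations \cite{LL}. Lipnowski and Stern \cite{LS} found, for covers of a fixed manifold, that it is governed by the difficulty of filling nullhomologous geodesics with surfaces. Rudd \cite{Rudd} made this comparison uniform over all manifolds with a given lower bound on the injectivity radius. In this paper we determine what happens to the comparison when that bound degenerates, and what remains true without it.

Throughout, $M=\Gamma\backslash\HH^3$ is a closed oriented hyperbolic 3-manifold of volume $V$, and $\lambda$ is its first coexact 1-form eigenvalue. Write $\Gamma'_\Q=\ker(\Gamma\to H_1(M;\Q))$, write $|\gamma|$ for geodesic length, and write $\scl$ for stable commutator length. The stable isoperimetric constant of $M$ is
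\[
\rho=\inf_{\gamma\in\Gamma'_\Q\setminus\{1\}}\frac{|\gamma|}{\scl(\gamma)}.
\]
In dimension three, Rudd's comparison reads as follows.

\begin{thm}[{\cite[Theorems A and B]{Rudd}}]\label{thm:rudd}
If $\inj(M)>\e$, then $P(\e)V^{-23/6}\rho\le\sqrt\lambda\le A(\e)V\rho$ for positive constants $P(\e)$ and $A(\e)$.
\end{thm}

Related inequalities, with area in place of $\scl$, were proved by Boulanger and Courtois \cite{BC} under bounds on curvature and diameter, and by Zung \cite{Zung} in all degrees under bounded geometry. More recently, Rudd improved the lower bound.

\begin{thm}[\cite{Rudd2}]\label{thm:rudd2}
If $\inj(M)>\e$, $b_1(M)=0$ and $\lambda<1$, then
\[
\sqrt\lambda\ge\min\Big\{\frac{\rho}{8\pi C_\e\sqrt V},\ \frac1{8C_\e^2V}\Big\},
\]
where $C_\e$ is the constant in the mean value inequality $\|\omega\|_\infty\le C_\e\|\omega\|_2$ for eigenforms.
\end{thm}

The same paper proves a version with area, with the factor $C_\e\sqrt V$ and no condition on $b_1$. So the square root of the volume is already in the literature, and our subject is the role of $\e$. The usual estimate for $C_\e$ has order $\e^{-1/2}$; compare \cite[Theorem 4.1]{BD}.

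\subsection{Results}

The letters $c$ and $C$ denote positive universal constants. Our first theorem replaces the power of $\e$ in the lower bound by a logarithm, and gives the corresponding upper bound.

\begin{bigthm}\label{thm:A}
Suppose $0<\e\le\min\{\inj(M),1/10\}$, and put $L=\log(1/\e)$. Then
\[
\frac{c\,\rho}{\sqrt{VL}}\ \le\ \sqrt\lambda\ \le\ C\sqrt{\frac{V}{\e L}}\;\rho .
\]
\end{bigthm}

The second theorem makes no assumption on the injectivity radius.

\begin{bigthm}\label{thm:B}
Every closed oriented hyperbolic 3-manifold satisfies
\[
\max\Big\{\frac{c\,\rho}{V\sqrt{\log(2+1/\rho)}},\ e^{-CV}\rho\Big\}
\ \le\ \sqrt\lambda\ \le\ \frac{C}{\log\big(2+1/(\rho\sqrt V)\big)}.
\]
Moreover, $\inj(M)\ge(2+1/\rho)^{-CV}$.
\end{bigthm}

The last assertion is what makes the lower bounds possible. A very short geodesic always forces $\lambda$ to be small. We show that it also forces $\rho$ to be small, even when the geodesic is homologically essential.

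One might hope for $\sqrt\lambda\ge c\rho/V^{C}$ for all $M$, which would be the lower bound of Theorem \ref{thm:rudd} with its hypothesis deleted. This is false. Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a number at most $1$.

\begin{bigthm}\label{thm:C}
Let $\e$ be smaller than a universal constant, and let $L=\log(1/\e)$.
\begin{enumerate}
\item For every $v\ge C\log^*(1/\e)$ there is $M$ with $\inj(M)\ge\e$, $cv\le V\le v$ and
$\sqrt\lambda\ge c\sqrt{V/(\e L)}\,\rho$.
\item For every $v\ge C\log L$ there is $M$ with $\inj(M)\ge\e$, $cv\le V\le v$ and
$\sqrt\lambda\le C\rho/\sqrt{VL}$. It also satisfies $\log(2+1/\rho)\le C(V+L)$.
\end{enumerate}
In addition, there are sequences of closed oriented hyperbolic 3-manifolds with
\begin{enumerate}\setcounter{enumi}{2}
\item $V\to\infty$, $\rho\ge c$, $\sqrt\lambda\le C/V$ and $\inj(M)\le e^{-cV}$;
\item $V\le C$, $\rho\to0$ and $\sqrt\lambda\ge c/\log(1/\rho)$.
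\end{enumerate}
\end{bigthm}

Parts (1) and (2) say that both sides of Theorem \ref{thm:A} are optimal up to universal constants. Taking $v=C\log L$ in (2) gives manifolds of arbitrarily large volume with
\[
\rho/\sqrt\lambda\ge e^{cV}\qquad\text{and}\qquad \rho/\sqrt\lambda\ge c\sqrt{\log(2+1/\rho)}.
\]
So the exponential in Theorem \ref{thm:B} is necessary. Also, the exponent $1/2$ of the logarithm cannot be lowered, even at the cost of an arbitrary power of $V$. Part (3) shows that the power of $V$ in Theorem \ref{thm:B} is optimal, as is the exponential order of the injectivity radius bound. Part (4) shows that at bounded volume the upper bound of Theorem \ref{thm:B} is optimal.

Some restriction on $v$ in (2) is unavoidable, because the bound $e^{-CV}\rho$ is better than Theorem \ref{thm:A} when $V$ is much smaller than $\log L$. We do not determine the exact order of the upper bound in the range $v<C\log^*(1/\e)$ omitted from (1). We also treat only dimension three, whereas the lower bounds in \cite{Rudd,Rudd2} have versions in every dimension.

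\subsection{Brief outline}

Section \ref{sec:2} collects the geometry of Margulis tubes and introduces a cochain model in which each tube contributes one special variable. Section \ref{sec:3} identifies $1/\rho$, up to universal constants, with an $L^\infty$ Poincar\'e constant. The upper bounds are proved in Section \ref{sec:4} and the lower bounds in Section \ref{sec:5}. In Section \ref{sec:6} we realize sparse symmetric matrices by hyperbolic manifolds, in a way that computes both $\lambda$ and $\rho$, and prove Theorem \ref{thm:C}.

\begin{remark}
The values of $c$ and $C$ change from line to line. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. We use $V\gtrsim1$ without comment.
\end{remark}

\section{Margulis tubes and Whitney forms}\label{sec:2}

For $p\in\{2,\infty\}$, let $[\alpha]_p$ be the $L^p$ distance from a 1-form $\alpha$ to the closed forms. Let $\phi_p(M)$ be the least constant such that
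\[
[\alpha]_p\le\phi_p(M)\,\|d\alpha\|_p\qquad\text{for all }\alpha.
\]
Smoothing with the heat operator shows that one may use either smooth forms or $L^p$ forms with differential in $L^p$. Thus $\phi_p$ changes by a bounded factor under a uniformly biLipschitz change of metric. The Hodge decomposition gives $\phi_2(M)=\lambda^{-1/2}$. A fixed bump form in an embedded ball of definite radius shows that $\phi_p(M)\gtrsim1$. In particular $\lambda\lesssim1$.

\subsection{Margulis tubes}

Fix $\mu>0$ such that $2\mu$ is a Margulis constant. The thin part of $M$ consists of the points on essential loops of length less than $\mu$. Its components are round open tubes, and their lifts to $\HH^3$ are convex and at distance at least $\mu$ from one another. Let $T_1,\dots,T_k$ be the components of radius at least $10$. Denote their radii by $R_i$, their cores by $\gamma_i$, and the core lengths by $\ell_i$. Put
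\[
M_0=M\setminus\bigcup T_i,\qquad R=\max\{10,R_1,\dots,R_k\}.
\]
The metric on a tube is $dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dz^2$. Let $\chi_i(r)$ be a cutoff function with bounded derivative, equal to $1$ for $r\le R_i-3$ and to $0$ for $r\ge R_i-2$.

\begin{lem}\label{lem:count}
Let $x\in\HH^3$ be within distance $u$ of a lift of a point of the thick part. Then $B(x,t)\to M$ is at most $Ce^{4t+2u}$-to-one, and the injectivity radius at the image of $x$ is at least $ce^{-2u}$.
\end{lem}

\begin{proof}
Let $y$ be the lifted thick point. If $B(x,t)$ meets $gB(x,t)$, then $gy\in B(x,2t+u)$. The points $gy$ are $\mu$-separated, so comparing volumes bounds the number of such $g$. For the second claim, take $t=1$ and consider the powers of an element of least displacement at $x$.
\end{proof}

In particular, the injectivity radius is bounded below within distance $10$ of $M_0$, and $\ell_i\gtrsim e^{-2R_i}$. An essential loop of length $\mu$ based on $\partial T_i$ gives $\ell_i\cosh(R_i-\mu)\le\mu$. The volume of $T_i$ is $\pi\ell_i\sinh^2R_i$. Hence
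\begin{equation}\label{eq:tubes}
k\lesssim\sum_i\ell_ie^{2R_i}\lesssim V,\qquad
R\asymp\log\frac1{\min\{\inj(M),1/10\}}.
\end{equation}

Let $K$ be the homotopy operator for the radial retraction of a tube onto its core $\gamma$, so that $K\omega=\int_0^r\iota_{\partial_r}\omega$. If $\omega$ is a closed 2-form, then $dK\omega=\omega$, and along each radial ray
\begin{equation}\label{eq:K}
|K\omega|(r)\le\frac1{\cosh r}\int_0^r|\omega|(t)\cosh t\,dt\le\|\omega\|_\infty .
\end{equation}
Every 1-form on the tube can therefore be written as
\begin{equation}\label{eq:split}
\alpha=b\,dz+df+Kd\alpha,\qquad b=\frac1{|\gamma|}\int_\gamma\alpha .
\end{equation}

\subsection{Whitney forms}

For $I\subset\{1,\dots,k\}$, set $H(I)=V+\sum_{i\in I}R_i$. The next proposition treats $H(I)$ as an arithmetic height. It combines the nerve construction, as used in \cite{Gel}, with Whitney forms built from a smooth partition of unity, as in \cite{Dod,Rudd}.

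\begin{prop}\label{prop:height}
Let $H=H(I)$.
\begin{enumerate}
\item[(a)] If $\beta$ is a smooth 1-form with $\int_{\gamma_j}\beta=0$ for all $j\notin I$, then $[\beta]_\infty\le e^{CH}\|d\beta\|_\infty$.
\item[(b)] If the $\gamma_j$ with $j\notin I$ are linearly independent in $H_1(M;\R)$, then $R_j\le CH$ for all $j\notin I$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a maximal $r_0$-separated subset of $M_0$, where $r_0$ is small and universal. Cover $M$ by the balls of radius $2r_0$ about these points, together with the tubes $T_i$. Call these sets $U_a$; there are $O(V)$ of them. Each ball meets boundedly many of the sets and at most one tube. Each intersection involving a ball is convex. Choose a subordinate partition of unity with $\sum|d\psi_a|\lesssim1$. When a ball $U_a$ meets $T_i$, choose on the intersection a real branch $z_{ai}$ of $z/\ell_i\colon T_i\to\R/\Z$ with $|z_{ai}|\lesssim1/\ell_i$.

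Consider vectors $x$ with a coordinate $x_{ab}=-x_{ba}$ for each intersecting pair, and a coordinate $t_i$ for each $i\in I$. Put $t_j=0$ for $j\notin I$. Let $\tau_a=0$ on balls and $\tau_i=t_i\,dz/\ell_i$ on $T_i$. Define functions $g_{ab}=-g_{ba}$ on the overlaps by
\[
g_{ab}=x_{ab}\ \text{ for two balls},\qquad g_{ai}=x_{ai}+t_iz_{ai}\ \text{ for a ball and a tube}.
\]
Then $dg_{ab}=\tau_b-\tau_a$. So $(\mathsf Dx)_{abc}=g_{ab}+g_{bc}+g_{ca}$ is constant on each triple intersection, and $\mathsf D$ is an integer matrix.

The column of $\mathsf D$ belonging to $x_{ab}$ has bounded norm. The column belonging to $t_i$ has $O(e^{2R_i})$ nonzero entries, each of size $O(e^{2R_i})$. By Hadamard's inequality, every minor of $\mathsf D$ is at most $e^{CH}$ in absolute value. Cramer's rule then gives two facts:
\begin{enumerate}
\item[(i)] $\ker\mathsf D$ is spanned by integer vectors with entries at most $e^{CH}$;
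\item[(ii)] for each $x$ there is $y$ with $\mathsf Dy=\mathsf Dx$ and $|y|_\infty\le e^{CH}|\mathsf Dx|_\infty$.
\end{enumerate}

Define
\[
W(x)=\sum_a\psi_a\tau_a+\sum_{a,b}g_{ab}\,\psi_a\,d\psi_b,
\qquad\text{so that}\qquad\|W(x)\|_\infty\le e^{CH}|x|_\infty.
\]
If $\mathsf Dx=0$, then $W(x)=\tau_a+d(\sum_b\psi_bg_{ab})$ on $U_a$, so $W(x)$ is closed. If $x$ is also integral, these local primitives agree modulo $\Z$, and $W(x)$ has integral periods.

To prove (a), let $\delta=\|d\beta\|_\infty$ and $t_i=\int_{\gamma_i}\beta$. By \eqref{eq:split} and the Poincar\'e lemma on balls, $\beta=\tau_a+df_a+O(\delta)$ on $U_a$. We can thus choose the $x_{ab}$ so that $g_{ab}=f_a-f_b+O(\delta)$. Then
\[
|\mathsf Dx|_\infty\lesssim\delta,\qquad W(x)=\beta-d\Big(\sum_a\psi_af_a\Big)+O(\delta).
\]
With $y$ as in (ii), the form $W(x-y)$ is closed. Hence $[\beta]_\infty\le C\delta+\|W(y)\|_\infty\le e^{CH}\delta$.

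To prove (b), discard the tubes with $j\notin I$ from the cover, and carry out the same construction on $M_I=M\setminus\bigcup_{j\notin I}T_j$. Fix $j\notin I$ and a closed form $\beta$ on $M$ with nonzero period on $\gamma_j$. By the preceding paragraph with $\delta=0$, its restriction to $M_I$ is cohomologous to $W(x)$ for some $x\in\ker\mathsf D$. By (i), there is then a closed form $\eta$ on $M_I$ with integral periods and $\|\eta\|_\infty\le e^{CH}$, whose class on $\partial T_j$ is nonzero.

By Poincar\'e duality, the image of $H^1(M_I;\R)$ in $H^1(\partial M_I;\R)$ has dimension $k-|I|$. By the independence hypothesis, it contains the class $dz$ of each individual boundary torus. So these classes span it. Consequently $\eta$ is cohomologous on $\partial T_j$ to a nonzero integer multiple of $dz/\ell_j$. On a flat torus the constant representative has least sup norm, so $(\ell_j\cosh R_j)^{-1}\le e^{CH}$. Since $\ell_je^{2R_j}\lesssim V$, we obtain $e^{R_j}\lesssim Ve^{CH}$.
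\end{proof}

\section{Norm estimates}\label{sec:3}

In this section we show that $\phi_\infty(M)\asymp1/\rho$. Bavard duality \cite{Bav,Cal} states that, for $\gamma\in\Gamma'_\Q$, the number $2\scl(\gamma)$ is the supremum of $|q(\gamma)|$ over homogeneous quasimorphisms $q$ of defect at most $1$.

Fix $o\in\HH^3$. A smooth 1-form $\alpha$ on $M$ defines the de Rham quasimorphism $q_\alpha(g)=\int_{[o,go]}\alpha$, of defect at most $\pi\|d\alpha\|_\infty$. Its homogenization is integration over closed geodesics. It has at most twice this defect, and is within $\pi\|d\alpha\|_\infty$ of $q_\alpha$. Therefore
\begin{equation}\label{eq:derham}
\Big|\int_\gamma\alpha\Big|\le4\pi\|d\alpha\|_\infty\scl(\gamma)\qquad(\gamma\in\Gamma'_\Q).
\end{equation}
In the other direction we use a form of Gromov's smoothing \cite{Gro}.

\begin{lem}\label{lem:smooth}
If $q$ is a homogeneous quasimorphism of defect at most $1$, there is a smooth 1-form $\alpha$ on $M$ with $\|d\alpha\|_\infty\le36$ and $|q(\gamma)-\int_\gamma\alpha|\le6|\gamma|$ for all $\gamma\ne1$.
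\end{lem}

\begin{proof}
Let $\psi_g(x)$ be $\cosh^{-3}d(x,go)$, divided by the sum of these functions over $g\in\Gamma$. This is an equivariant partition of unity on $\HH^3$ with $|d\psi_g|\le6\psi_g$. Set
\[
\alpha=\sum_{g,h}q(g^{-1}h)\,\psi_g\,d\psi_h,\qquad f=\sum_hq(h)\psi_h .
\]
Orbits grow like $e^{2r}$ and $q$ grows at most linearly, so the series converge locally uniformly with all derivatives. The form $\alpha$ is $\Gamma$-invariant, and
\[
\alpha-df=\sum_{g,h}\big(q(g)+q(g^{-1}h)-q(h)\big)\psi_g\,d\psi_h .
\]
The coefficients are at most $1$ in absolute value, so $|\alpha-df|\le6$ and $|d\alpha|\le36$. Also $|f(\gamma^mx)-f(x)-mq(\gamma)|\le1$. Integrate over $m$ periods of the axis of $\gamma$, divide by $m$, and let $m\to\infty$.
\end{proof}

The next lemma replaces the bound $\rho\lesssim V^{1/3}$ used in \cite{Rudd}. Magnetic flows were brought into this subject in \cite{Rudd2}.

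\begin{lem}\label{lem:rho}
One has $\rho\lesssim1$.
\end{lem}

\begin{proof}
The unit neighborhood of $M_0$ has volume at least $cV$. So $M$ contains at least $cV$ disjoint embedded balls of a fixed radius. Place the same bump form in each. This gives a form $\alpha$ with universally bounded derivatives, and with $|d\alpha|\ge1$ on a set of volume at least $cV$.

For a small universal $t>0$, the Finsler metric $|w|+t\alpha(w)$ has negative flag curvature, by continuity. By the Finsler Cartan--Hadamard theorem \cite[Section 9.4]{BCS}, its geodesics minimize length in their homotopy classes relative to endpoints. When parametrized by hyperbolic arclength, they are the orbits of the magnetic flow of $t\,d\alpha$. This flow preserves Liouville measure, and its orbit through $w$ has geodesic curvature $t|\iota_wd\alpha|$.

Let $\sigma$ be an orbit segment of integer length $T$ with Liouville-random initial vector. Let $\bar\sigma$ be the hyperbolic geodesic homotopic to it relative to endpoints. By invariance of the measure, $\mathbb E\int_\sigma\beta=0$ for every 1-form $\beta$. With probability at least $c$, the initial curvature of $\sigma$ is at least $c$. Its derivative is bounded, so in that event the first unit arc exceeds its chord by a definite amount. By invariance and the triangle inequality, $\mathbb E\len(\bar\sigma)\le(1-c)T$. Minimality gives
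\[
T+t\int_\sigma\alpha\le\len(\bar\sigma)+t\int_{\bar\sigma}\alpha,
\qquad\text{and hence}\qquad \mathbb E\int_{\bar\sigma}\alpha\ge cT.
\]

Join the ends of $\sigma$ to the base point by shortest paths. This defines a random $g\in\Gamma$, taking finitely many values, with
\[
d(o,go)\le T+O(1),\qquad \mathbb E\,q_\alpha(g)\ge cT-O(1),\qquad \mathbb E[g]=O(1)\text{ in }H_1(M;\R).
\]
Here $O(1)$ may depend on $M$ but not on $T$. Multiply a large number $n$ of independent samples. By the law of large numbers, with high probability the homology class of the product can be cancelled by a word of length $O(n)$. We obtain $\gamma\in\Gamma'_\Q$ with $|\gamma|\le n(T+O(1))$ and $\int_\gamma\alpha\ge n(cT-O(1))$. Take $T$ large and apply \eqref{eq:derham}.
\end{proof}

\begin{prop}\label{prop:dual}
One has $\phi_\infty(M)\asymp1/\rho$.
\end{prop}

\begin{proof}
For $\gamma\in\Gamma'_\Q$ we have $|\int_\gamma\alpha|\le[\alpha]_\infty|\gamma|$. So Lemma \ref{lem:smooth} and Bavard duality give $1/\rho\le18\phi_\infty(M)+3\lesssim\phi_\infty(M)$.

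Conversely, suppose $\|d\alpha\|_\infty\le1$. Let $\sigma$ be a rationally nullhomologous loop, representing $\gamma$. A geodesic cone over a curve in $\HH^3$ has area at most the length of the curve. Coning a lift of $\sigma^m$ to its initial point and letting $m\to\infty$ gives $|\int_\sigma\alpha-\int_\gamma\alpha|\le\len(\sigma)$. By \eqref{eq:derham},
\[
\Big|\int_\sigma\alpha\Big|\le\kappa\len(\sigma),\qquad\kappa=1+4\pi/\rho .
\]

We finish with the standard duality for Ma\~n\'e's strict critical value \cite{CIPP,Rudd2}. On the maximal free abelian cover, let $u(x)$ be the supremum of $\int_\sigma\alpha-\kappa\len(\sigma)$ over paths $\sigma$ from a base point to $x$. It is finite by the last inequality. It is Lipschitz, with $|du-\alpha|\le\kappa$ almost everywhere. Average $du$ over larger and larger boxes in the deck group, and take a weak-$*$ limit. The limit descends to a closed form on $M$ within $\kappa$ of $\alpha$. Thus $\phi_\infty(M)\le\kappa$, and $\kappa\lesssim1/\rho$ by Lemma \ref{lem:rho}.
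\end{proof}

\section{The upper bound}\label{sec:4}

We bound the period of a form by averaging over all push-offs of the geodesic to distance at most
\[
s=2+L/20.
\]
Averaging over this many scales is what gains the factor $\sqrt L$.

\begin{lem}\label{lem:ball}
For $h\in L^2(M)$, lifted to $\HH^3$, and any $x\in\HH^3$,
\[
\int_{B(x,s+1)}|h(y)|\,e^{-d(x,y)}\,dy\lesssim\sqrt{s/\e}\;\|h\|_2 .
\]
\end{lem}

\begin{proof}
Write $B=B(x,s+1)$, and note that $\int_Be^{-2d(x,y)}dy\lesssim s$. If $B$ contains a lift of a thick point, then by Lemma \ref{lem:count} it projects with multiplicity at most $Ce^{6s}\lesssim1/\e$. The Cauchy--Schwarz inequality then gives the claim.

Otherwise $B$ lies in a lift of a tube, with core length $\ell\ge2\e$. Normalize the axial coordinate so that $z(x)=0$. Summing over translates of a fundamental domain of the tube gives
\[
\int_Bh^2e^{-|z|}\lesssim\ell^{-1}\|h\|_2^2 .
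\]
The set $\{|z|\ge u\}$ consists of two half-spaces at distance at least $u$ from $x$. It therefore occupies a fraction at most $Ce^{-2u}$ of each sphere about $x$. So the spherical means of $e^{|z|}$ are bounded, and $\int_Be^{|z|}e^{-2d(x,y)}dy\lesssim s$. Apply Cauchy--Schwarz again.
\end{proof}

\begin{prop}\label{prop:period}
For every smooth 1-form $\alpha$ and every closed geodesic $\gamma$,
\[
\frac1{|\gamma|}\Big|\int_\gamma\alpha\Big|\lesssim\frac{\|\alpha\|_2}{\sqrt{\e L}}+\e^{-1/20}\|d\alpha\|_\infty .
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:split} on the cover $\langle\gamma\rangle\backslash\HH^3$, which is a tube of infinite radius. Evaluate on $\partial_z$, which has length $\cosh r$, and average over the torus of radius $r$. The term $df(\partial_z)$ has mean zero. So $|b|$ is at most $\cosh r$ times the sum of $\|d\alpha\|_\infty$ and the mean of $|\alpha|$ on that torus. The torus has area $2\pi|\gamma|\sinh r\cosh r$. Averaging over $1\le r\le s$ gives
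\[
\Big|\int_\gamma\alpha\Big|\lesssim\frac1s\int_{\{r\le s\}}|\alpha|e^{-r}+|\gamma|e^s\|d\alpha\|_\infty .
\]
A point at radius $r$ is within $r+1$ of every point of a segment of the axis of length $2$. By Fubini's theorem and Lemma \ref{lem:ball},
\[
\int_{\{r\le s\}}|\alpha|e^{-r}\lesssim\int_0^{|\gamma|}\int_{B(\tilde\gamma(t),s+1)}|\alpha(y)|\,e^{-d(\tilde\gamma(t),y)}\,dy\,dt
\lesssim|\gamma|\sqrt{s/\e}\,\|\alpha\|_2 .\qedhere
\]
\end{proof}

We also need the well-known fact that deep tubes carry small eigenvalues (see \cite{Lott,LL}):
\begin{equation}\label{eq:deep}
\sqrt\lambda\lesssim1/R .
\end{equation}
If $k=0$, this is $\lambda\lesssim1$. Otherwise, take $g$ supported in $[1,R]$ with $\int g\tanh r\,dr=0$ and $\int g'^2\lesssim R^{-2}\int g^2$. On the deepest tube, $g(r)\,dz$ is coclosed and orthogonal to $dz$. It is therefore orthogonal to all closed forms, and its Rayleigh quotient is $O(R^{-2})$.

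\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:A} and \ref{thm:B}]
Let $\gamma\in\Gamma'_\Q\setminus\{1\}$, and let $q$ and $\alpha$ be as in Lemma \ref{lem:smooth}. Replacing $\alpha$ by its coexact part changes neither $d\alpha$ nor $\int_\gamma\alpha$. After this replacement $\|\alpha\|_2\le36\sqrt{V/\lambda}$. Proposition \ref{prop:period} and Bavard duality give
\[
\frac{\scl(\gamma)}{|\gamma|}\lesssim\sqrt{\frac V{\lambda\e L}}+\e^{-1/20}\lesssim\sqrt{\frac V{\lambda\e L}},
\]
because $V/\lambda\gtrsim1$. This is the upper bound in Theorem \ref{thm:A}.

Now take $\e=\min\{\inj(M),1/10\}$ and $X=1/(\rho\sqrt V)$. By \eqref{eq:tubes}, \eqref{eq:deep} and the bound just proved, $\sqrt\lambda\lesssim\min\{1/L,\ e^{L/2}/X\}$. If $L\ge\log(2+X)$, use the first term. Otherwise $X>8$, and the second term is at most $\sqrt{2+X}/X\lesssim1/\log(2+X)$.
\end{proof}

\section{The lower bound}\label{sec:5}

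Let $\alpha$ be a coexact $\lambda$-eigenform with $\|\alpha\|_2=1$, so that $[\alpha]_2=1$. Its differential can be very large near a short geodesic. We avoid this loss by pushing $d\alpha$ radially out of the tubes.

\begin{lem}\label{lem:push}
There is a smooth 1-form $\beta$ with $\|\alpha-\beta\|_2\lesssim R\sqrt\lambda$ and $\|d\beta\|_\infty\lesssim\sqrt{R\lambda}$.
\end{lem}

\begin{proof}
Put $\omega=d\alpha$, so that $\|\omega\|_2=\sqrt\lambda$. Set $\beta=\alpha-\sum_i\chi_iK\omega$. Then $d\beta=\omega$ on $M_0$, and $d\beta=(1-\chi_i)\omega-d\chi_i\wedge K\omega$ on $T_i$.

Since $\Delta\omega=\lambda\omega$ and $\lambda\lesssim1$, elliptic regularity bounds $|\omega(x)|$ by a constant times the $L^2$ norm of $\omega$ on the unit ball about a lift of $x$. By Lemma \ref{lem:count}, $|\omega|\lesssim\sqrt\lambda$ within distance $10$ of $M_0$.

Let $E_i$ be the $L^2$ norm of $\omega$ on $T_i$. For $t\le R_i-1$, let $m(t)$ be its $L^2$ norm on the shell $\{|r-t|\le1\}$. Then $\int m(t)^2dt\le2E_i^2$. Lemma \ref{lem:count} gives $|\omega|\lesssim e^{R_i-t}m(t)$ at radius $t$. So by \eqref{eq:K}, on the support of $d\chi_i$ we have
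\[
|K\omega|\lesssim\int_0^{R_i-1}m(t)\,dt\lesssim\sqrt{R_i}\,E_i .
\]
This proves the bound on $d\beta$.

A unit ball centered at a point with $r\le1$ projects with multiplicity $O(1/\ell_i)$. Hence $|\omega|^2\lesssim E_i^2/\ell_i$ for $r\le1$. By \eqref{eq:K} and Cauchy--Schwarz, along each ray
\[
|K\omega|^2(r)\sinh r\cosh r\lesssim\frac{E_i^2}{\ell_i}+R_i\int_1^{R_i}|\omega|^2(t)\sinh t\cosh t\,dt .
\]
Integrating with respect to $dr\,d\vartheta\,dz$ gives $\|K\omega\|_{L^2(T_i)}\lesssim R_iE_i$. Finally, $\sum E_i^2\le\lambda$.
\end{proof}

Next we show that a deep tube forces $\rho$ to be small.

\begin{prop}\label{prop:sys}
One has $R\lesssim V\log(2+1/\rho)$.
\end{prop}

\begin{proof}
Choose a universal $C_0$ with $\|d(\cosh R_i\,\chi_i\,dz)\|_\infty\le C_0$ for all $i$. Let $I=\{i:\cosh R_i\le C_0\phi_\infty(M)\}$. By \eqref{eq:tubes} and Proposition \ref{prop:dual}, $H(I)\lesssim V\log(2+1/\rho)$. By Proposition \ref{prop:height}(b), it suffices to show that the remaining cores are independent in homology.

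Suppose $\sum_{j\notin I}a_j[\gamma_j]=0$, and put $\eta=\sum_{j\notin I}\operatorname{sgn}(a_j)\cosh R_j\,\chi_j\,dz$. Closed forms vanish on the cycle $\sum a_j\gamma_j$, so
\[
\sum|a_j|\ell_j\cosh R_j=\sum a_j\int_{\gamma_j}\eta\le[\eta]_\infty\sum|a_j|\ell_j\le C_0\phi_\infty(M)\sum|a_j|\ell_j .
\]
By the definition of $I$, all the $a_j$ vanish.
\end{proof}

For a bound that is linear in $\rho$, we must control $R$ by the volume alone. This is possible in the only case that matters.

\begin{prop}\label{prop:exp}
If $\sqrt\lambda\le\rho$, then $R\le e^{CV}$.
\end{prop}

\begin{proof}
Proposition \ref{prop:sys} and Lemma \ref{lem:rho} give
\begin{equation}\label{eq:tiny}
\sqrt\lambda\le\rho\lesssim e^{-cR/V}.
\end{equation}
We may assume $R\ge e^{C_1V}$ for a large universal $C_1$. Then $R\sqrt\lambda$ is small, and the form $\beta$ of Lemma \ref{lem:push} has $[\beta]_2\ge3/4$. Also $[\beta]_\infty\lesssim\sqrt{R\lambda}/\rho\le\sqrt R$. After subtracting a closed form, we may assume $\|\beta\|_\infty\lesssim\sqrt R$. The numbers $b_j=\ell_j^{-1}\int_{\gamma_j}\beta$ then satisfy $|b_j|\lesssim\sqrt R$.

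We now look for a gap among the radii. Order them increasingly, and set $H_m=V+\log R+R_1+\dots+R_m$. For a constant $\kappa$ to be chosen, let $m\ge0$ be least such that $m=k$ or $R_{m+1}>\kappa H_m$. Write $H=H_m$. Then
\[
H\le(1+\kappa)^k(V+\log R),\qquad V\le e^H,\qquad R\le e^H.
\]
The form $\beta'=\beta-\sum_{j>m}b_j\chi_j\,dz$ has zero period on $\gamma_j$ for $j>m$. Using \eqref{eq:tubes}, we find
\[
\|d\beta'\|_\infty\lesssim\sqrt R\,(\sqrt\lambda+e^{-\kappa H}),\qquad
\|\beta-\beta'\|_2^2\lesssim R\sum_{j>m}\ell_jR_j\lesssim R^2Ve^{-2\kappa H}.
\]
Proposition \ref{prop:height}(a), with $I=\{1,\dots,m\}$, yields
\[
\tfrac34\le\|\beta-\beta'\|_2+\sqrt V\,[\beta']_\infty\le e^{C_2H}(\sqrt\lambda+e^{-\kappa H}),
\]
where $C_2$ does not depend on $\kappa$. Choose $\kappa=C_2+1$. Since $H>2$, we get $\sqrt\lambda\ge\frac12e^{-C_2H}$. Compare this with \eqref{eq:tiny} and use $k\lesssim V$. We obtain $R/V\lesssim H\le e^{CV}(V+\log R)$, which implies the claim.
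\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:A} and \ref{thm:B}]
By Lemma \ref{lem:push} and Proposition \ref{prop:dual},
\[
1=[\alpha]_2\le\|\alpha-\beta\|_2+\sqrt V\,[\beta]_\infty\lesssim\sqrt\lambda\,\big(R+\sqrt{VR}/\rho\big).
\]
By Proposition \ref{prop:sys} and Lemma \ref{lem:rho}, $R\lesssim\sqrt{VR\log(2+1/\rho)}\lesssim\sqrt{VR}/\rho$. Therefore
\[
\rho\lesssim\sqrt{VR}\,\sqrt\lambda .
\]
Inserting $R\lesssim L$ gives the lower bound in Theorem \ref{thm:A}. Inserting Proposition \ref{prop:sys} gives the first lower bound in Theorem \ref{thm:B}. The second is trivial if $\sqrt\lambda>\rho$, and otherwise follows from Proposition \ref{prop:exp}. The bound on $\inj(M)$ follows from Proposition \ref{prop:sys} and \eqref{eq:tubes}.
\end{proof}

\section{Examples}\label{sec:6}

All our examples are Dehn fillings of finite covers of one cusped manifold. Dehn filling was used in \cite{Cal2} to study $\scl$ of short geodesics, and in \cite{BD} to produce harmonic forms with norm of order $\sqrt{\log(1/\e)}$. Other constructions of 3-manifolds whose expansion is prescribed by linear algebra appear in \cite{AAGLZ,Zung}. We first reduce the computation of $\lambda$ and $\rho$ to a matrix problem, and then design the matrices.

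\subsection{The cusped manifold}

Let $F$ be the free group on generators $g_{abk},h_{abk}$, where $a,b\in\{1,2\}$ and $1\le k\le10$, together with one more generator $g_0$. Let $\Lambda=\R[F]$. Define $2\times2$ matrices over $\Lambda$ by
\[
\mathbf G_{ab}=\sum_k(g_{abk}-h_{abk}),\qquad\mathbf A=\mathbf G+\mathbf G^*,
\]
where $*$ transposes a matrix and inverts group elements.

We use the following theorem of Myers \cite{Myers}. In a compact oriented 3-manifold with no sphere in its boundary, every link is concordant to a link with hyperbolic exterior.

\begin{lem}\label{lem:N}
There is a compact oriented 3-manifold $N$, with torus boundary and hyperbolic interior, and a surjection $\pi_1N\to F$ that is trivial on $\pi_1\partial N$, with the following property. In the $F$-cover $\hat N$ there are cycles $m_1,m_2,l_2$ such that $m_2,l_2$ is a homology basis of a boundary torus, and as $\Lambda$-modules
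\[
H_1(\hat N;\R)=\langle m_1,m_2\mid\mathbf A_{11}m_1+\mathbf A_{12}m_2=0\rangle,\qquad
l_2=\mathbf A_{21}m_1+\mathbf A_{22}m_2 .
\]
\end{lem}

\begin{proof}
Start with a two-component unlink $\kappa_1\cup\kappa_2$ in a connected sum of copies of $S^1\times S^2$ with fundamental group $F$. A clasp between $\kappa_a$ and $\kappa_b$ along $g\in F$ adds $\pm g$ to the $(a,b)$ entry of the equivariant linking matrix, and $\pm g^{-1}$ to the $(b,a)$ entry. Adding clasps and choosing longitudes, we make this matrix equal to $\mathbf A$. The components remain nullhomotopic. So the first homology of the $F$-cover of the link exterior is free on meridians $m_1,m_2$, and the longitudes are $l_a=\sum_b\mathbf A_{ab}m_b$. Fill the first boundary torus along $l_1$. The resulting manifold $X$ has all the required properties except hyperbolicity.

Apply Myers's theorem to a small unknot in $X$. The concordance lifts to a family of annuli in $\hat X\times[0,1]$. By Mayer--Vietoris, both ends of the exterior of these annuli include into it by homology isomorphisms. Thus the $F$-covers of the two knot exteriors have isomorphic homology modules, compatibly with all peripheral classes. Perform $1/j$ surgery on both knots, with framings matched by the concordance. On the unknot this returns $X$. On the other knot, for large $j$, it gives a hyperbolic manifold $N$ by Thurston's Dehn surgery theorem. The two surgeries kill corresponding classes, so $\hat N$ has the required homology.
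\end{proof}

Fix $N$ from now on. Constants that depend on it are universal.

\subsection{Dehn fillings and matrices}

Let $\Omega$ be a finite transitive $F$-set, and let $N_\Omega$ be the corresponding cover of $N$. Its boundary tori are indexed by $\Omega$. The matrix $\mathbf A$ acts on vectors $x=(x^1,x^2)\in\R^\Omega\oplus\R^\Omega$ as a symmetric matrix $A$. Call the indices of the first summand \emph{free}, and those of the second \emph{tube indices}.

For each tube index choose $\theta_i=p_i/q_i\in[-1,1]$ in lowest terms, with $q_i>0$. Let $M$ be obtained by filling the $i$th torus along $p_im_2+q_il_2$. For free indices put $\theta_i=0$ and $q_i=1$. Set $q=\max q_i$, $w_i=1+\log q_i$, and
\[
D=A+\diag(\theta).
\]
Define weighted norms by
\[
\|x\|_2^2=\sum w_ix_i^2,\qquad(\|y\|_2')^2=\sum y_i^2/w_i,\qquad
\|x\|_\infty=\max q_i|x_i|,\qquad\|y\|'_\infty=\max|y_i| .
\]
Let $[x]_p$ be the distance from $x$ to $\ker D$ in the norm $\|\cdot\|_p$. Let $\phi_p(D)$ be the least constant such that $[x]_p\le\phi_p(D)\|Dx\|_p'$ for all $x$.

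Call the slopes \emph{admissible} if, for some $\theta_0=p_0/q_0\in[-1,1]$ in lowest terms, the set $J$ of tube indices with $\theta_j\ne\theta_0$ satisfies
\[
(1+|J|)\,q_0^{-2}+\sum_{j\in J}q_j^{-2}\le c_0 .
\]
Here $c_0$ is a small universal constant.

\begin{prop}\label{prop:model}
If the slopes are admissible, then $M$ is hyperbolic and
\[
V\asymp|\Omega|,\qquad\inj(M)\asymp q^{-2},\qquad
\lambda^{-1/2}\asymp\phi_2(D)+\log q,\qquad\rho^{-1}\asymp\phi_\infty(D)+1 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: geometry.} We use two theorems on finite volume hyperbolic 3-manifolds, both recalled in \cite[Section 1]{FPS}. Their constants are independent of the manifold.
\begin{itemize}
\item Suppose slopes on some of the cusps have normalized lengths $\hat L_j$, and $\sum\hat L_j^{-2}$ is small. Then the filling is hyperbolic, and the cores are geodesics of total length $O(\sum\hat L_j^{-2})$ \cite{HK,FPS}.
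\item Suppose a geodesic link has sufficiently small total length. Then the complement of its $\mu$-thin tubes is $2$-biLipschitz, by the natural diffeomorphism, to the complement of the corresponding $\mu$-thin cusps in the drilled manifold \cite{BB}.
\end{itemize}
Fill $N$ along $\theta_0$ and pass to the cover given by $\Omega$. Drill the cores indexed by $J$, and refill along the $\theta_j$. Admissibility lets us apply the two theorems at each stage.

It follows that $M$ is hyperbolic, and is uniformly biLipschitz to the union of $N_\Omega$ and round hyperbolic tubes $T_i$, where each $\partial T_i$ is uniformly biLipschitz to $\partial N$. Comparing meridian lengths and boundary areas gives $e^{R_i}\asymp q_i$ and $\ell_i\asymp q_i^{-2}$. Each tube has bounded volume, and sufficiently short loops that meet $N_\Omega$ are nullhomotopic. This gives the estimates for $V$ and $\inj(M)$.

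We may now compute $\phi_p(M)$ in this model metric. Fix $p\in\{2,\infty\}$, and put $t_2=\log q$ and $t_\infty=1$. We drop the subscript $p$ from norms, and write $|\cdot|$ for the unweighted $\ell^p$ norm. Let $\mathcal C$ be the union of the collars $\{R_i-1\le r\le R_i\}$.

\emph{Step 2: the tubes.} On $T_i$, let $\omega_i=\pm dz/(q_i\ell_i)$ be the form with periods $(1,-\theta_i)$ on $(m_2,l_2)$. Let $\nu_i^0=c_1\,d\vartheta+c_2\,dz$ be the constant form with periods $(0,1)$; its coefficients are $O(q_i)$. Put $\nu_i=\chi(r)\nu_i^0$, where $\chi$ rises linearly from $0$ to $1$. The rise takes place on $[1,R_i-1]$ if $p=2$, and on $[R_i-2,R_i-1]$ if $p=\infty$. For vectors supported on the tube indices, direct calculation gives
\begin{equation}\label{eq:forms}
\Big\|\sum x_i\omega_i\Big\|\asymp\|x\|,\qquad
\Big\|\sum y_i\,d\nu_i\Big\|\lesssim\|y\|',\qquad
\Big\|\sum y_i\nu_i\Big\|\lesssim t_p\|y\|'.
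\end{equation}
We claim that on the tubes any 1-form can be written as
\begin{equation}\label{eq:tubesplit}
\alpha=\sum(u_i\omega_i+s_i\nu_i)+df+e,
\end{equation}
with $u$ linear in $\alpha$, and with
\[
\|s\|'+\|e\|_{L^p(\mathcal C)}\lesssim\|d\alpha\|,\qquad
\|e\|\lesssim t_p\|d\alpha\|,\qquad
\|u\|\lesssim\|\alpha\|+t_p\|d\alpha\| .
\]

Work in one tube. Translations in $\vartheta$ and $z$ form a torus of isometries. Since $\partial T_i$ has bounded diameter, each of them is the time-one map of a Killing field of bounded length. By Cartan's formula, $\alpha$ differs from its average over this torus by an exact form and an error of norm $O(\|d\alpha\|)$. Averaging increases neither $\|\alpha\|$ nor $\|d\alpha\|$, and the $dr$ component of the average is exact. So we may assume $\alpha=a(r)\,d\vartheta+b(r)\,dz$, where $a(0)=0$.

For $p=\infty$, take $u_i\omega_i=b(0)\,dz$ and $s_i=0$. The bounds $|a'|\le\|d\alpha\|\sinh r$ and $|b'|\le\|d\alpha\|\cosh r$ give $\|e\|\le2\|d\alpha\|$.

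For $p=2$, define $u_i$ and $s_i$ by $u_i\omega_i+s_i\nu_i^0=a(R_i)\,d\vartheta+b(R_i)\,dz$. We have
\[
\|\alpha\|^2=2\pi\ell_i\int(a^2\coth r+b^2\tanh r)\,dr,
\]
and $\|d\alpha\|^2$ is the same expression in $a'$ and $b'$. Evaluating on the meridian gives $q_i|s_i|=2\pi|a(R_i)|$. Hence $|s_i|\lesssim\sqrt{R_i}\,\|d\alpha\|$. The error is
\[
e=a\,d\vartheta+(b-b(R_i))\,dz+s_i(c_2\,dz-\nu_i).
\]
By Cauchy--Schwarz, $a(r)^2\le r\int a'^2$ and $(b(r)-b(R_i))^2\tanh r\le R_i\int b'^2\tanh$. So $\|e\|\lesssim R_i\|d\alpha\|$. On the collar $e=(a-a(R_i))\,d\vartheta+(b-b(R_i))\,dz$, which has norm $O(\|d\alpha\|)$ there.

In both cases the bound on $u$ follows from \eqref{eq:forms} and the triangle inequality. This proves the claim. Note also that $u=x$ when $\alpha=\sum(x_i\omega_i+y_i\nu_i)$.

\emph{Step 3: the thick part.} We construct a linear map $E_0$ from vectors to forms on $N^+=N_\Omega\cup\mathcal C$, and a linear map $P_0$ in the other direction, with these properties:
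\begin{enumerate}
\item[(a)] $E_0x=x_i\omega_i+(Dx)_i\nu_i$ on the $i$th collar, $\|E_0x\|\lesssim|x|$, and $\|dE_0x\|+|P_0E_0x-x|\lesssim|(Ax)^1|$.
\item[(b)] $|P_0\alpha|\lesssim\|\alpha\|+\|d\alpha\|$ and $|(AP_0\alpha)^1|\lesssim\|d\alpha\|$. Moreover, $\alpha-E_0P_0\alpha$ is within $C\|d\alpha\|$ of a closed form that is exact on $\mathcal C$.
\end{enumerate}

We first work with cochains. Identify $N^+$ with $N_\Omega$ by a uniformly biLipschitz map that takes $\mathcal C$ to the preimage of a fixed collar of $\partial N$. Triangulate $N$ so that this collar is a subcomplex. Let $C_*$ be the simplicial chain complex of $\hat N$, which consists of finitely generated free $\Lambda$-modules. The cochains of $N_\Omega$ are $\operatorname{Hom}_\Lambda(C_*,\R^\Omega)$. Any fixed matrix over $\Lambda$ acts on them with $\ell^p$ norm bounded independently of $\Omega$.

Since $F$ has cohomological dimension one, $\partial C_1$ is projective. So there is a $\Lambda$-linear projection $\pi$ of $C_1$ onto the cycles $Z_1$. Let $\iota\colon\Lambda^2\to Z_1$ send the basis vectors to $m_1,m_2$. It is onto in homology. Hence there are $\Lambda$-linear maps $\sigma\colon C_1\to\Lambda^2$ and $h\colon C_1\to C_2$ with
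\[
\pi=\iota\sigma+\partial h .
\]
Put $E_0x=x\circ\sigma$ and $P_0\alpha=\alpha\circ\iota$. Let $\mathbf a_1,\mathbf a_2$ be the rows of $\mathbf A$. By Lemma \ref{lem:N}, the submodule $\Lambda\mathbf a_1$ contains the images of $\sigma\partial$ and $\sigma\iota-1$, and also the element $\sigma(l_2)-\mathbf a_2$. This gives the estimates in (a). It also shows that $E_0x$ takes the values $x^2$ and $(Ax)^2$ on $m_2$ and $l_2$, up to $O(|(Ax)^1|)$. Change $E_0x$ on the collars by this amount, so that there it is a cocycle with exactly these periods. For (b), observe that $\iota(\mathbf a_1)$ is a boundary, and that
\[
\alpha=(P_0\alpha)\circ\sigma+\alpha\circ(1-\pi)+(d\alpha)\circ h .
\]
The middle term vanishes on $Z_1$. So it is closed, and it is exact on the collars.

To pass to forms, compose $E_0$ with the Whitney map and $P_0$ with regularized integration. These maps are chain homotopy inverses. They and the homotopies are constructed locally on $N$, so they lift to all covers with uniform $L^p$ bounds (see \cite{Dod,GKS}). On the $i$th collar, $E_0x$ and $x_i\omega_i+(Dx)_i\nu_i$ are now closed forms with the same periods. They differ by the differential of a Lipschitz function. Extending these functions with a cutoff and subtracting their differentials changes $E_0x$ by $O(|x|)$ and completes (a).

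\emph{Step 4: gluing.} Let $Ex$ equal $E_0x$ on $N^+$ and $x_i\omega_i+(Dx)_i\nu_i$ on $T_i$. Let $P\alpha=((P_0\alpha)^1,u)$, with $u$ as in \eqref{eq:tubesplit}. Since $(Dx)^1=(Ax)^1$, property (a) and \eqref{eq:forms} give
\[
\|dEx\|\lesssim\|Dx\|',\qquad\|Ex\|\lesssim\|x\|+t_p\|Dx\|',\qquad\|PEx-x\|\lesssim\|Dx\|' .
\]
The periods of a closed form on a collar are bounded by a constant times its $L^p$ norm. Comparing (b) with \eqref{eq:tubesplit} on $\mathcal C$ therefore gives $|P\alpha-P_0\alpha|+|(DP\alpha)^2-s|\lesssim\|d\alpha\|$. It follows that
\[
\|DP\alpha\|'\lesssim\|d\alpha\|,\qquad\|P\alpha\|\lesssim\|\alpha\|+t_p\|d\alpha\|,\qquad[\alpha-EP\alpha]\lesssim t_p\|d\alpha\| .
\]
For the last estimate, note that $\alpha-EP\alpha$ is within $Ct_p\|d\alpha\|$ of a closed form on $N^+$, and within the same distance of an exact form on the tubes. On $\mathcal C$ these two forms differ by an exact form of norm $O(t_p\|d\alpha\|)$. Cutting off a primitive of mean zero on each collar glues them to a closed form on $M$.

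In particular, $E$ sends $\ker D$ to closed forms, and $P$ sends closed forms to $\ker D$. Therefore
\[
[\alpha]\lesssim[P\alpha]+t_p\|d\alpha\|,\qquad[x]\lesssim[Ex]+t_p\|Dx\|' .
\]
So $\phi_p(M)+t_p\asymp\phi_p(D)+t_p$. We know that $\phi_p(M)\gtrsim t_p$, using \eqref{eq:deep} when $p=2$. Proposition \ref{prop:dual} finishes the proof.
\end{proof}

The choice of $\mathbf A$ lets us realize any sufficiently sparse matrix.

\begin{lem}\label{lem:realize}
Let $S$ be a symmetric integer matrix on $n$ free and $n$ tube indices, whose rows have $\ell^1$ norm at most $10$. There is a transitive action of $F$ on $\Omega=\{1,\dots,n\}\times\{\pm\}$ for which $A$ acts by $0$ on even vectors and by $4S$ on odd vectors.
\end{lem}

\begin{proof}
By K\H{o}nig's edge coloring theorem, each block $S_{ab}$ is a sum of ten signed partial permutation matrices $\Pi_{abk}$. Write $2\Pi_{abk}$ as a difference of two signed permutation matrices with the same underlying permutation. Let these define the actions of $g_{abk}$ and $h_{abk}$ on $\Omega$. Then $\mathbf G$ acts by $0$ on even vectors and by $2S$ on odd vectors. Let $g_0$ act as a cycle of length $2n$.
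\end{proof}

\subsection{Circuits}

A \emph{circuit} is a list of variables in which the first one or two are inputs. Each later variable $x_j$ is tied to earlier ones by one of the following equations, called gates:
\[
x_j-x_a=0,\qquad 2x_j-x_a=0,\qquad x_j-x_a+x_b=0,\qquad x_j-\frac{x_a}{2q_j}=0 .
\]
We call these a copy, a halving, a difference, and a $q_j$-gate. We allow at most one difference, and each variable may feed at most three gates. Write the system as $Bx=0$, and denote the last variable by $x_*$.

We associate a quadratic form to the circuit. Start with $4x_*^2$. For each gate of the first three kinds, introduce a variable $y_j$ and add $8y_j(Bx)_j$. For each $q_j$-gate, introduce variables $y_j,y_j^\pm,u_j^\pm$ and add
\[
8y_jx_j+8y_j^+(u_j^+-x_a-y_j)+8y_j^-(u_j^--x_a+y_j)+\frac{(u_j^-)^2-(u_j^+)^2}{q_j}.
\]
Declare the $u_j^\pm$ to be tube indices, with slopes $\mp1/q_j$, and declare all other indices free. The matrix of the form is $D_0=4S+\diag(\theta)$, where $S$ is integral and its rows have $\ell^1$ norm at most $10$.

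We regard a solution of $Bx=0$ as a vector in all the variables by setting
\[
y_j=0,\qquad u_j^\pm=x_a,\qquad y_j^\pm=\pm x_a/(4q_j).
\]
Thus the value fed into a $q_j$-gate carries the weight $1+\log q_j$ in $\|\cdot\|_2^2$, and the weight $q_j$ in $\|\cdot\|_\infty$. Let $\mathcal K$ be the space of solutions with $x_*=0$. For a solution $\xi$, let $[\xi]_2$ and $[\xi]_\infty$ be its distances to $\mathcal K$ in these norms. Let $[\xi]_1$ be its distance to $\mathcal K$ in the unweighted $\ell^1$ norm.

Suppose the circuit has $m$ variables and largest denominator $q$. Pad $S$ with zero rows and columns so that there are $4m$ indices of each type, and give the new tube indices the slope $\theta_0=-1/q$. Apply Lemma \ref{lem:realize}, using the same slope at $(i,+)$ and $(i,-)$. This produces the \emph{manifold of the circuit}.

\begin{lem}\label{lem:circuit}
There is a universal $C_3$ with the following property. Suppose the slopes are admissible. Let $\xi$ be a solution with entries at most $1$ in absolute value, with $[\xi]_2\ge1$, and with $0<\delta=\xi_*\le(mq)^{-C_3}$. Then the manifold of the circuit satisfies
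\[
\lambda^{-1/2}\asymp\delta^{-2}[\xi]_2^2,\qquad\rho^{-1}\asymp\delta^{-2}[\xi]_1[\xi]_\infty .
\]
\end{lem}

\begin{proof}
In this proof $O(\cdot)$ may hide a fixed power of $mq$. All our norms agree up to such factors.

For each $q_j$-gate, the block of $D_0$ in the variables $u_j^\pm,y_j^\pm$ has bounded inverse. The critical point in these variables is $u_j^\pm=x_a\pm y_j$, $y_j^\pm=\pm u_j^\pm/(4q_j)$. There the term of the gate equals $8y_j(Bx)_j$. So the Schur complement is the form $4x_*^2+8\langle y,Bx\rangle$.

Let $X$ be any vector, with components $x$ and $y$ in the remaining variables, and let $\eta=|D_0X|$. Its eliminated components are within $O(\eta)$ of their critical values. If $e_*$ is the basis vector of $x_*$, then
\[
Bx=O(\eta),\qquad x_*e_*+B^Ty=O(\eta),\qquad\langle D_0X,\xi\rangle=4\delta x_* .
\]
The last identity holds because $D_0\xi=4\delta e_*$. Solving the gates in order shows that $B$ has a right inverse of norm $O(1)$. Hence $y=O(\eta/\delta)$, and $x$ is within $O(\eta)$ of a solution $x'$. Since $x'\in(x'_*/\delta)\xi+\mathcal K$, we obtain
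\[
X\in\frac{\langle D_0X,\xi\rangle}{4\delta^2}\,\xi+\mathcal K+O(\eta/\delta).
\]
In particular $\ker D_0=\mathcal K$, and $D_0X$ ranges over $\mathcal K^\perp$. By duality, the supremum of $\langle Y,\xi\rangle/\|Y\|_p'$ over $Y\in\mathcal K^\perp$ is $[\xi]_2$ for $p=2$ and $[\xi]_1$ for $p=\infty$. Thus
\[
\phi_2(D_0)=\frac{[\xi]_2^2}{4\delta^2}+O(1/\delta),\qquad
\phi_\infty(D_0)=\frac{[\xi]_1[\xi]_\infty}{4\delta^2}+O(1/\delta).
\]
The full matrix $D$ is the direct sum of $D_0$ and diagonal matrices, which come from the padding and the even vectors. The diagonal summands have $\phi_p\le q^2$. For large $C_3$, the main terms above dominate both this and the errors. Apply Proposition \ref{prop:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For (1) and (2), put $q=\lfloor c\,\e^{-1/2}\rfloor$ and $n=\lfloor cv\rfloor$, with $c$ small. Then $\log q\asymp L$. We may assume $n\ge\log^*(1/\e)$ in (1), and $n\ge\log L$ in (2). Our circuits will have $m\asymp n$ variables and largest denominator $q$. So Proposition \ref{prop:model} gives the required volume and injectivity radius.

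Each circuit ends in a \emph{tail}, which consists of a large fixed number of consecutive $q$-gates followed by $n$ halvings. The tail ensures $\delta\le(mq)^{-C_3}$. Each circuit has $O(\log L)$ gates with denominators. We can make $\sum q_j^{-2}$ as small as we wish by choosing the constants $q_1$ and $k_0$ below large and $\e$ small. So the slopes are admissible, and Lemma \ref{lem:circuit} gives
\begin{equation}\label{eq:ratio}
\frac{\sqrt\lambda}{\rho}\asymp\frac{[\xi]_1[\xi]_\infty}{[\xi]_2^2}.
\end{equation}

(1) Use one input, so that $\mathcal K=0$, and let $\xi$ have input $1$. We first produce values $a,b\le1$ with $\max\{a,b\}=1$ and $a/b\asymp\sqrt{L/n}$. If $n\ge L$, take $b=1$ and obtain $a$ by halvings. If $n<L$, take $a=1$ and obtain $b$ from a chain of gates with denominators $q_1,q_2,\dots$. Here $q_1$ is a large constant and $q_{j+1}=2^{q_j}$. The last denominator is lowered, though not below $q_1$, so as to reach the right size. This takes $O(\log^*(1/\e))$ gates, with denominators $O(\sqrt L)$. The $(j+1)$st gate is fed a value at most $1/q_j$ and has weight at most $1+q_j$. So the chain contributes a bounded amount to $\|\xi\|_2^2$.

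Now copy $a$ successively $n$ times, and feed $b$ into the tail. Since $na^2\asymp Lb^2\gtrsim1$, we have
\[
[\xi]_1\ge na,\qquad[\xi]_\infty\ge qb,\qquad1\le[\xi]_2^2\lesssim1+na^2+Lb^2\lesssim Lb^2 .
\]
By \eqref{eq:ratio}, $\sqrt\lambda/\rho\gtrsim qna/(Lb)\asymp q\sqrt{n/L}\asymp\sqrt{V/(\e L)}$.

(2) Use two inputs $s$ and $t$. Choose powers of two $a,b\le1$ with $\max\{a,b\}=1$ and $a/b\asymp\sqrt{L/n}$. Feed $s$ into a $q$-gate whose output is not used, and copy $t$ successively $n$ times. Use halvings and a difference to form $\Delta=as-bt$. Halve $\Delta$ a further $2^{k_0}$ times. Then apply gates with denominators $2^{2^k}$, for $k=k_0,k_0+1,\dots$, as long as these are at most $q$. Finish with the tail. The number of variables is $O(n+\log L)=O(n)$. By induction, every $q_j$-gate after the difference is fed a value of size at most $|\Delta|/q_j$.

Here $\mathcal K$ is given by $\Delta=0$. Let $\xi$ have inputs $(1,0)$. The solutions in $\xi+\mathcal K$ have inputs $(1-\tau,-\tau a/b)$ with $\tau\in\R$. For $\tau=0$, the nonzero entries form boundedly many geometrically decreasing sequences, so $[\xi]_1\lesssim1$. For $\tau=1$, the first $q$-gate is fed zero, so $[\xi]_\infty\lesssim a/b$. Finally,
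\[
[\xi]_2^2\gtrsim\min_\tau\big(L(1-\tau)^2+n(a/b)^2\tau^2\big)\gtrsim L .
\]
By \eqref{eq:ratio}, $\sqrt\lambda/\rho\lesssim1/\sqrt{nL}\asymp1/\sqrt{VL}$. Also $\log(1/\delta)\lesssim n+L$, so Lemma \ref{lem:circuit} gives $\log(2+1/\rho)\lesssim V+L$.

(3) Let $U$ be the $n\times n$ tridiagonal matrix with diagonal entries $3$ and adjacent entries $-1$. Its inverse is uniformly bounded on $\ell^\infty$. The number $\tau=(U^{-1})_{11}\in[1/3,1/2]$ is the ratio $F_{2n}/F_{2n+2}$ of two coprime Fibonacci numbers. Let $S$ equal $U$ on the free indices, with one further pair of entries $1$ joining the first free index to the first tube index. Apply Lemma \ref{lem:realize}. Give every tube the slope $\theta_0=-1/q_0$, with $q_0$ large and fixed, except for the tube $(1,+)$. That tube gets the slope
\[
\theta_*=\frac{2\tau}{1+2\tau q_0},
\]
whose denominator is $q\asymp F_{2n+2}$. For large $n$ these slopes are admissible.

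Let $u_\pm$ be the coordinates at the tubes $(1,\pm)$. Even vectors on the free indices lie in $\ker D$. Eliminating the odd free variables leaves diagonal terms for the other tubes, together with
\[
\theta_*u_+^2+\theta_0u_-^2-2\tau(u_+-u_-)^2 .
\]
By the choice of $\theta_*$, this form is degenerate, and it has a null vector with $u_+\ne0$. So modulo $\ker D$, every vector has $u_+=0$ and odd free part. Such a vector satisfies $\|x\|_\infty\lesssim\|Dx\|'_\infty$, because $U^{-1}$ is bounded, $|\theta_0-2\tau|\ge2/3$, and $q_0$ is fixed. Hence $\phi_\infty(D)\lesssim1$. Since $\log q\asymp n\asymp V$, Proposition \ref{prop:model} gives all the claims.

(4) Let $\Omega$ be a point, so that $A=0$, and take the slope $(q-1)/q$. Then $\phi_2(D)\asymp\log q$ and $\phi_\infty(D)\asymp q$. Proposition \ref{prop:model} gives $V\asymp1$, $\sqrt\lambda\asymp1/\log q$ and $\rho\asymp1/q$. Let $q\to\infty$.
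\end{proof}

\end{document}
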